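\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\z}{\mathbb Z}
\newcommand{\q}{\mathbb Q}
\newcommand{\cp}{\mathbb C\mathrm P^{\infty}}
\newcommand{\eps}{\varepsilon}
\newcommand{\fm}{\mathfrak m}

\begin{document}

\title[Cancellation and free cyclic actions]{Cancellation and free cyclic actions on connected sums of $S^n\times S^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Su and Yang classified the smooth orientation-preserving free $\z/m$-actions on $\sharp g(S^n\times S^n)\sharp\Sigma$ for $n=3$, and for $n\ge4$ when $m$ has no small prime factors. We give a shorter proof. A transfer argument shows that the quotient is stably diffeomorphic to the boundary of a thickened skeleton of a lens space. The extra copies of $S^n\times S^n$ are then cancelled one at a time, using division with remainder and the Chinese remainder theorem.
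\end{abstract}

\maketitle

\section{Introduction and main results}

Since Wall's work on $(n-1)$-connected $2n$-manifolds \cite{Wall62}, it has been natural to ask for a classification of their free symmetries. The basic examples are $W_g\sharp\Sigma$, where $W_g=\sharp g(S^n\times S^n)$ and $\Sigma$ is a homotopy sphere. Su and Yang \cite{SY} proved that free $\z/m$-actions on these manifolds are classified by the Pontrjagin classes of the quotient, provided the primes dividing $m$ are large. Their proof analyses an obstruction in Kreck's monoid $l_{2n+1}(\z/m)$. The purpose of this paper is to prove their theorem by a more direct route.

\medskip
\noindent{\bf Convention.} We fix $n\ge3$, $m\ge2$ and $G=\z/m$ with generator $t$. An action means a smooth free action preserving the orientation. For oriented manifolds with fundamental group $G$, the symbol $\cong$ denotes a diffeomorphism which preserves the orientation and induces the identity of $G$.
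\medskip

Let $M$ be the quotient of an action on $W_g\sharp\Sigma$, and let $\kappa\colon M\to BG$ classify the covering. For $0<j\le n$ the Serre spectral sequence gives an exact sequence
$$0\to H^j(G)\xrightarrow{\kappa^*}H^j(M)\to H^j(\widetilde M).$$
As $\widetilde M$ is stably parallelizable, $p_i(M)$ lies in $H^{4i}(G)=\z/m$ for $1\le i\le k=[n/4]$.

Write $L^d$ for the standard $d$-dimensional lens space with fundamental group $G$, and $S(\xi)$ for the sphere bundle of a vector bundle $\xi$. If $\xi$ has rank $n$ over $L^{n+1}$, let $N(\xi)$ be obtained from $S(\xi)$ by surgery on a fiber.

\begin{thm}\label{thm:main}
Suppose that $m$ divides $g+(-1)^n$ and that $2p\ge n+3$ for every prime $p$ dividing $m$. Then $(p_1(M),\dots,p_k(M))$ defines a bijection from the set of smooth conjugacy classes of $G$-actions on $W_g\sharp\Sigma$ to $(\z/m)^k$. Every quotient is diffeomorphic to
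$$\begin{array}{lll}
S(\xi)\,\sharp\,W_r\,\sharp\,\frac1m\Sigma, & r=\frac{g-1}m, & \text{if $n$ is odd},\\[4pt]
N(\xi)\,\sharp\,W_r\,\sharp\,\frac1m\Sigma, & r=\frac{g+1}m-1, & \text{if $n$ is even},
\end{array}$$
for a bundle $\xi$ of rank $n+1$ over $L^n$, respectively of rank $n$ over $L^{n+1}$.
\end{thm}

The hypothesis makes $m$ invertible on the group $\Theta_{2n}$ of homotopy spheres (see \S\ref{subsec:bordism}), so $\frac1m\Sigma$ is defined. For $n=3$ the theorem covers all odd $m$, and says that the only quotient is $(L^3\times S^3)\sharp W_r$. The same method treats even $m$.

\begin{thm}\label{thm:six}
Let $n=3$, let $m$ be even and let $g=mr+1$. Then $W_g$ carries exactly two $G$-actions up to smooth conjugation. Their quotients are $(L^3\times S^3)\sharp W_r$, which is spin, and $S(\xi)\sharp W_r$, which is not. Here $\xi$ is the orientable rank $4$ bundle over $L^3$ with $w_2\ne0$.
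\end{thm}

\begin{rem}
These statements contain Theorems 1.4 and 1.3 of \cite{SY}. The hypothesis there is $p>C(n)$, where $C(n)$ is at least as large as every prime dividing the order of a stable stem $\pi_q^S$ with $1\le q\le n$. Since $\pi^S_{2p-3}$ has $p$-torsion, this forces $2p>n+3$. For even $n$ the value of $r$ is printed as $(g+1)/m$ in \cite[Theorem 1.4]{SY}. The value above is dictated by the Euler characteristic, and is the one used in \cite[\S4.1]{SY}.
\end{rem}

To an oriented stable bundle $\gamma$ over $BG$ we shall associate a $(2n+1)$-dimensional thickening of the $n$-skeleton of $BG$, with boundary $N_0$. Put $N_r=N_0\sharp W_r$. Our main step is a cancellation theorem for these manifolds.

\begin{thm}\label{thm:cancel}
Suppose that $m$ is odd or $n=3$. If $r\ge0$ and $M\sharp W_1\cong N_{r+1}$, then $M\cong N_r$.
\end{thm}

The general cancellation theorem for finite fundamental groups (\cite[Corollary 4]{Kreck}, see also \cite{CrSi}) needs $r\ge2$. We do not use it. The proof of Theorem \ref{thm:main} has three steps.
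\begin{enumerate}
\item The bordism class of a quotient of $W_g$ is detected by its universal cover, so it vanishes. Hence the quotient is stably diffeomorphic to some $N_r$.
\item In Theorem \ref{thm:cancel}, $M$ arises by surgery on one sphere in $N_{r+1}$. By transvections we make two coordinates of this sphere coprime in $\z[G]$.
\item A coprime pair is a row of a $2\times2$ matrix of determinant $1$. A diffeomorphism of the thickening realizes this matrix, and puts the sphere in a position where the result of the surgery is visibly $N_r$.
\end{enumerate}
When $n$ is odd and $r=0$, the first part of (2) already moves the sphere into a hyperbolic plane, and the classical computation of $L^s_{2n+1}(\z[G])$ finishes the proof. This is the only place where a surgery obstruction occurs. We need neither the $l$-monoids and their structure theory nor the tilde $L$-groups. The arguments of \cite{SY} involving unstable homotopy groups of orthogonal groups, the Kervaire invariant problem and inertia groups also disappear.

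The manifolds $S(\xi)$ and $N(\xi)$, the normal type, and the use of the Atiyah--Hirzebruch spectral sequence come from \cite{SY}. Realizing transvections by diffeomorphisms is due to Wall \cite{Wall64} and Cappell--Shaneson \cite{CS}. Their use for cancellation, and the idea of treating the trivial representation separately, are due to Hambleton--Kreck \cite{HK}, building on the stability arguments of Bass \cite{Bass}. Boundaries of thickenings were studied in connection with cancellation by Kreck--Schafer \cite{KS}.

\medskip
\noindent{\bf Structure of the paper.} The models are built in \S\ref{sec:model}. Theorem \ref{thm:cancel} is proved in \S\ref{sec:cancel} and Theorem \ref{thm:main} in \S\ref{sec:stable}. The Appendix contains the bordism computation for Theorem \ref{thm:six}.

\section{Model manifolds}\label{sec:model}

Give $BG=L^\infty$ its usual structure with one cell in each dimension, and let $K$ be the $n$-skeleton. Fix an oriented stable vector bundle $\gamma$ over $BG$.

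For $n$ odd, let $\xi$ be a bundle of rank $n+1$ over $L^n=K$ in the stable class $\gamma-TL^n$. Let $V_0$ be its disc bundle, so that $\partial V_0=S(\xi)$.

For $n$ even, represent $\gamma-TL^{n+1}$ by a bundle of rank $n+1$ over $L^{n+1}$. The rank is odd, so the Euler class is $2$-torsion in $H^{n+1}(L^{n+1})=\z$ and vanishes. The bundle is therefore $\xi\oplus\mathbb R$ with $\xi$ of rank $n$. Let $L_\circ\simeq K$ be the complement of an open disc in $L^{n+1}$, and let $V_0$ be the disc bundle of $\xi|L_\circ$. Then
$$\partial V_0=S(\xi|L_\circ)\cup(S^n\times D^n)=N(\xi).$$

In both cases put
$$V_r=V_0\,\natural\,r(S^n\times D^{n+1}),\qquad N_r=\partial V_r=N_0\sharp W_r .$$
The manifold $V_r$ is built from handles of index at most $n$, has spine $X_r=K\vee\bigvee_rS^n$, and its stable tangent bundle is the pull-back of $\gamma$. The dual handles show that $N_r\to V_r$ is $n$-connected.

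\begin{lem}\label{lem:cover}
The universal cover of $N_r$ is $W_{1+mr}$ for $n$ odd, and $W_{m-1+mr}$ for $n$ even.
\end{lem}

\begin{proof}
The universal cover of $L^n$ is $S^n$. That of $L_\circ$ is $S^{n+1}$ with $m$ discs removed, which is $\natural(m-1)(S^n\times D^1)$. So $\widetilde V_0$ is a boundary connected sum of $1$, respectively $m-1$, linear $D^{n+1}$-bundles over $S^n$. They are stably trivial, because $\gamma$ becomes trivial on the universal cover. Hence they are trivial.
\end{proof}

The next lemma is a case of the uniqueness of stable thickenings, due to Mazur and Wall \cite{Wall66}. We recall the argument.

\begin{lem}\label{lem:thick}
A simple homotopy equivalence $h\colon V_r\to V_r$ inducing the identity of $G$ is homotopic to an orientation-preserving diffeomorphism.
\end{lem}

\begin{proof}
The oriented bundles $h^*TV_r$ and $TV_r$ are stably isomorphic, hence isomorphic. By immersion theory $h$ is homotopic to an orientation-preserving immersion into the interior. General position makes it injective on the $n$-dimensional spine. After shrinking $V_r$ towards the spine we have an embedding. Its complement is an $s$-cobordism, because $h$ is simple and $\pi_1N_r=\pi_1V_r$. So the complement is a collar.
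\end{proof}

\section{Cancellation}\label{sec:cancel}

In this section $m$ is odd or $n=3$. Let $\Lambda=\z[G]$, with involution $\bar t=t^{-1}$, augmentation $\eps\colon\Lambda\to\z$ and $I=\ker\eps$. Put $\sigma=(-1)^n$. We use the classical fact that $SK_1(\Lambda)=0$ (see \cite{Oliver}): a matrix over $\Lambda$ of determinant $\pm t^i$ has trivial Whitehead torsion.

\subsection{Framed spheres and transvections}

Let $P=N_{r+1}=N_r\sharp W_1$. By a \emph{framed sphere} we mean an embedded $n$-sphere with a trivialized normal bundle. We recall the standard facts on intersections from \cite[Chapter 5]{WallBook} and \cite[\S5]{Kreck}. The intersection form $\lambda$ on $\pi_nP$ takes values in $\Lambda$, is linear in the first variable, and satisfies $\lambda(w,v)=\sigma\overline{\lambda(v,w)}$. Since $\widetilde P$ is stably parallelizable, every class is represented by an immersed sphere with trivial normal bundle. Counting its double points gives a quadratic refinement $\mu\colon\pi_nP\to\Lambda/\Lambda_0$ of $\lambda$, where
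$$\Lambda_0=\{y-\sigma\bar y\mid y\in\Lambda\}\quad(n\ne3,7),\qquad \Lambda_0=\z+\{y+\bar y\mid y\in\Lambda\}\quad(n=3,7).$$
A class $v$ is represented by a framed sphere if and only if $\mu(v)=0$.

\begin{lem}\label{lem:dual}
If two framed spheres in $P$ have intersection number $\lambda=1$, then the results of surgery on them are $\cong$.
\end{lem}

\begin{proof}
By the Whitney trick we may assume that they meet transversely in one point. Their plumbing then gives a decomposition $P=Q\sharp(S^n\times S^n)$ in which they are the two factors. Either surgery produces $Q$.
\end{proof}

Let $e=[\mathrm{pt}\times\partial D^{n+1}]$ and $f=[S^n\times\mathrm{pt}]$ come from the last summand of $V_{r+1}$, with $\lambda(f,e)=1$. Then $\pi_nP=F\perp(\Lambda e\oplus\Lambda f)$, where $F=\pi_nN_r$. We write $(x,a,b)$ for $x+ae+bf$. Let $\Gamma$ be the group of automorphisms of $\pi_nP$ induced by based diffeomorphisms $P\cong P$. It contains multiplication by $t$ (push the base point around a loop) and the permutations of the $r+1$ summands $S^n\times S^n$.

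\begin{lem}\label{lem:moves}
The group $\Gamma$ contains the following maps:
\begin{align*}
\mathrm{(A)}\quad&(x,a,b)\mapsto(x+bu,\ a-\sigma\lambda(x,u)+bs,\ b), && u\in F,\ \ s\in-\sigma\mu(u);\\
\mathrm{(B)}\quad&(x,a,b)\mapsto(x,\ b,\ \sigma a);\\
\mathrm{(C)}\quad&(x,a,b)\mapsto(x,\ a,\ b+sa), && s\in\Lambda_0.
\end{align*}
In {\rm(A)} we regard $\mu(u)$ as a coset of $\Lambda_0$.
\end{lem}

\begin{proof}
For (B), interchange the factors of $S^n\times S^n$, reflecting one of them if $n$ is odd, and isotope the result to fix a disc. The maps (C) are the conjugates under (B) of the maps (A) with $u=0$.

For (A), the class $f'=f+u+se$ has $\mu(f')=0$ and $\lambda(f',e)=1$. Represent it by a framed sphere meeting the standard sphere $e$ once. Let $j\colon U\to P$ be the inclusion of the plumbing of $e$ and $f$. Plumbing $e$ and $f'$ gives a second embedding $j'\colon U\to P$, equal to $j$ on the tubular neighborhood of $e$. Surgery on $e$ turns $P$ into $N_r$ and $U$ into a disc. By the disc theorem there is a diffeomorphism $\psi$ of $N_r$ with $\psi j=j'$, isotopic to the identity relative to a base point near $e$. It is the identity on the $D^{n+1}\times S^{n-1}$ glued in by the surgery, so undoing the surgery gives a diffeomorphism $\phi$ of $P$.

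Now $\phi_*e=e$ and $\phi_*f=f'$, and $\phi_*$ induces $\psi_*=\mathrm{id}$ on $e^\perp/\Lambda e=\pi_nN_r$. For $x\in F$, the equation $\lambda(\phi_*x,f')=0$ then forces $\phi_*x=x-\sigma\lambda(x,u)e$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:cancel}}

Call $v=(x,a,b)$ \emph{admissible} if $\mu(v)=0$ and $\lambda(v,w)=1$ for some $w$. The second condition says that
\begin{equation}\label{eq:unimod}
\Lambda a+\Lambda b+\lambda(x,F)=\Lambda .
\end{equation}
To \emph{move} $v$ is to replace it by an element of $\pm\Gamma v$. We need two algebraic lemmas, which are proved in \S\ref{subsec:alg}.

\begin{lem}\label{lem:euclid}
An admissible class can be moved so that $\eps(b)=1$.
\end{lem}

\begin{lem}\label{lem:coprime}
Let $\ell\colon F\to\Lambda$ be a $\Lambda$-linear map whose image contains $I$. An admissible class can be moved so that $\eps(b)=1$ and $\Lambda b+\Lambda\ell(x)=\Lambda$.
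\end{lem}

\begin{proof}[Proof of Theorem \ref{thm:cancel}]
Since $P\cong M\sharp W_1$, the manifold $M$ is obtained from $P$ by surgery on a framed sphere whose class $v=(x,a,b)$ is admissible. This remains true when $v$ is moved.

\smallskip
\emph{Case 1: $n$ is even or $r\ge1$.} Let $z_0$ be the top cell of $K$, and let $z_1,\dots,z_{r+1}$ be the spheres of $X_{r+1}$. Then $\pi_nV_{r+1}$ is the module of cycles in $C_n(\widetilde X_{r+1})=\bigoplus\Lambda z_i$. For $n$ even, $yz_0$ is a cycle exactly when $y\in I$. The map $\iota\colon\pi_nP\to\pi_nV_{r+1}$ satisfies
$$\iota(e)=0,\qquad\iota(f)=z_{r+1},\qquad\iota(F)=\pi_nX_r.$$
Let $\ell(x)$ be the coefficient of $z_r$ in $\iota(x)$. The image of $\ell$ is $\Lambda$ if $r\ge1$ and $I$ if $r=0$. By Lemma \ref{lem:coprime} we may assume that $\eps(b)=1$ and $bc'-cb'=1$ for some $b',c'\in\Lambda$, where $c=\ell(x)$. Define an automorphism $\alpha$ of $C_n(\widetilde X_{r+1})$, of determinant $1$, by
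$$\alpha z_i=z_i\quad(i<r),\qquad \alpha z_r=c'z_r+b'z_{r+1},\qquad \alpha z_{r+1}=\iota(v)=\dots+cz_r+bz_{r+1}.$$
Each $\alpha z_i-z_i$ is a cycle. This needs checking only for $i=r=0$, where $\eps(c)=0$ and $\eps(b)=1$ give $c'-1\in I$.

Alter the identity map of $X_{r+1}$ on each cell $z_i$ by the element $\alpha z_i-z_i$ of $\pi_nX_{r+1}$. The resulting map $h$ induces $\alpha$ on $n$-chains and the identity on lower chains, so it is a simple homotopy equivalence. Lemma \ref{lem:thick} gives $\phi\in\Gamma$ with $\iota\phi=h_*\iota$. Then $\iota(\phi^{-1}v)=z_{r+1}$, so $\lambda(\phi^{-1}v,e)=1$. By Lemma \ref{lem:dual}, $M$ is $\cong$ to the result of surgery on $e$, which is $N_r$.

\smallskip
\emph{Case 2: $n$ is odd and $r=0$.} Here $\widetilde N_0$ is an $S^n$-bundle over $S^n$, and $G$ acts trivially on the homology of the base and of the fiber. Being finite, it acts trivially on $F=\z^2$. Arrange $\eps(b)=1$ by Lemma \ref{lem:euclid}. Then $bx=x$, so (A) with $u=-x$ moves $v$ into the plane $H=\Lambda e\oplus\Lambda f$. Now $\mu(v)=0$ says that $a\bar b\in\Lambda_0$. If $n=3,7$, make $\eps(a)$ even, using (A) with $u=0$, $s=1$ if necessary. Then for every $n$ we have $a\bar b=y+\bar y$ for some $y$.

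Thus $v$ is unimodular and isotropic for Wall's hyperbolic quadratic form on $H$, which has values in $\Lambda/\{y+\bar y\}$. Choose $w\in H$ with $\lambda(v,w)=1$, and subtract a multiple of $v$ to make it isotropic too. Let $A$ be the isometry $e\mapsto w$, $f\mapsto v$ of $H$. Its determinant $d$ satisfies $d\bar d=1$. The coefficient of $1$ in $d\bar d$ is the sum of the squares of the coefficients of $d$, so $d=\pm t^i$ and $A$ is simple.

Wall's realization of $A$ \cite[Theorem 6.5 and its proof]{WallBook} consists of a trivial surgery from $N_0$ to $P$, followed by surgery on a framed sphere representing $Ae=w$. It gives a normal cobordism, with obstruction $[A]\in L^s_{2n+1}(\Lambda)$, from the identity of $N_0$ to a simple homotopy equivalence $M'\to N_0$. By Lemma \ref{lem:dual}, $M'\cong M$. For odd $m$ we have $L^s_{2n+1}(\Lambda)=0$ \cite{Bak}. So surgery turns the cobordism into an $s$-cobordism, and $M\cong N_0$.

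For even $m$ and $n=3$, the group $L_7^s(\Lambda)=\z/2$ is detected by the codimension one Arf invariant (\cite{Wall76}, \cite{HT}). That is, it is generated by the product of the Kervaire problem $S^3\times S^3\to S^6$ with a circle representing $t$. Summing with this closed problem along an interior circle, if necessary, makes the obstruction zero without changing the ends. Again $M\cong N_0$.
\end{proof}

\subsection{The two algebraic lemmas}\label{subsec:alg}

\begin{proof}[Proof of Lemma \ref{lem:euclid}]
By \eqref{eq:unimod}, we can achieve $\eps(b)\ne0$ using (A) and (B). Move $v$ so that $\beta=\eps(b)$ is positive and as small as possible.

Let $n$ be odd, and apply (A) with an arbitrary $u$. Since $2\z\subset\Lambda_0$, we can choose $s$ so that the new value of $\eps(a)$ lies in $[-\beta,\beta]$. By (B) and minimality it is $0$ or $\pm\beta$. Thus $\beta$ divides $\eps(a)+\eps\lambda(x,u)$ for every $u\in F$, and \eqref{eq:unimod} gives $\beta=1$.

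Let $n$ be even. Using (A), reduce the augmentations of the $2r$ coordinates of $x$ in $W_r$ to the interval $[0,\beta)$. The summands can be permuted, so by (B) and minimality these augmentations vanish. Lemma \ref{lem:cover} gives $\chi(N_0)=2$, so $H_n(N_0;\q)=0$. The image of $v$ in $H_n(P;\q)$ is therefore $\eps(a)e+\beta f$. Its self-intersection $2\eps(a)\beta$ is zero, so $\eps(a)=0$. Hence $\beta$ divides $\eps\lambda(v,w)$ for every $w$, and $\beta=1$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:coprime}]
Let $\delta=(t-1)-\sigma(t^{-1}-1)$. Then $\delta y\bar y\in\Lambda_0\cap I$ for all $y\in\Lambda$. Moreover, a prime ideal containing $\delta$ contains $I$. Indeed $t\delta=(t-1)^2$ for $n$ odd, while for $n$ even $t\delta=t^2-1$ and $m$ is odd. In particular $\chi(\delta)\ne0$ for every nontrivial character $\chi\colon\Lambda\to\mathbb C$. We shall use the following observation twice.

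\smallskip
$(*)$ \emph{Given finitely many pairwise incomparable prime ideals containing $b$, some move {\rm(A)} takes $a$ outside all of them.}
\smallskip

To see this, multiply the ideal $\lambda(x,F)$ by those given primes which do not contain $a$. By \eqref{eq:unimod} the product lies in none of the remaining primes. By prime avoidance it has an element $y$ outside all the remaining primes. Then $a+y$ lies outside all the given primes, and (A) can change $a$ to $a+y$ modulo $b$.

Start with $\eps(b)=1$, by Lemma \ref{lem:euclid}. None of the following moves changes $\eps(b)$.

\smallskip
\emph{Step 1: make $\chi(b)\ne0$ for all characters $\chi$.} Apply $(*)$ to the minimal primes $\ker\chi$ which contain $b$. Now no character vanishes on both $a$ and $b$. Use (C) to replace $b$ by $b+j\delta a$ for a large integer $j$.

\smallskip
\emph{Step 2: make $\Lambda a+\Lambda b=\Lambda$, and $\chi(\ell(x))\ne0$ for all nontrivial $\chi$.} The ring $\Lambda/\Lambda b$ is now finite. Let $u\in F$ be given by $(*)$ for the maximal ideals containing $b$. Choose $u_0\in F$ with $\ell(u_0)=\delta$, and apply (A) with $u+j\bar bu_0$ for a large integer $j$. The new $a$ is independent of $j$ modulo $b$, so it is coprime to $b$. The new value of $\ell(x)$ is $\ell(x+bu)+jb\bar b\delta$, on which no nontrivial character vanishes.

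\smallskip
\emph{Step 3: make $b$ coprime to $\ell(x)$.} We use (C) to replace $b$ by $b_y=b+\delta y\bar ya$. As $\eps(b_y)=1$, no maximal ideal contains both $I$ and $b_y$. Every maximal ideal not containing $I$ contains $\ker\chi$ for a nontrivial $\chi$, so by Step 2 only finitely many of them contain $\ell(x)$. By the Chinese remainder theorem it suffices, for each such ideal $\fm$, to choose $y$ modulo $\fm\cap\bar\fm$ so that $b_y\notin\fm\cup\bar\fm$. Note that $\delta\notin\fm\cup\bar\fm$.

If $\fm=\bar\fm$, then $y\equiv0$ or $y\equiv1$ works, because $a$ and $b$ are coprime. Otherwise take $y\equiv1$ modulo $\bar\fm$. The two conditions become
$$b+\delta ay\ne0\quad\text{and}\quad\bar b+\bar\delta\bar ay\ne0\qquad\text{in }\Lambda/\fm.$$
Each excludes at most one value of $y$, and the field $\Lambda/\fm$ contains the three distinct elements $0$, $1$, $t$.
\end{proof}

\section{Stable classification}\label{sec:stable}

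In this section $2p\ge n+3$ for all primes $p$ dividing $m$. In particular $m$ is odd, and is prime to $(2i-1)!$ for $1\le i\le k$. Let $\eta$ be the canonical complex line bundle over $\cp$, or its pull-back to $BG$, and let $\omega=c_1(\eta)$.

\subsection{The normal $(n-1)$-type}

\begin{lem}\label{lem:gamma}
Every element of $(\z/m)^k$ equals $(p_1(\gamma),\dots,p_k(\gamma))$ for some oriented stable bundle $\gamma$ over $BG$.
\end{lem}

\begin{proof}
Let $\gamma_i$ be the real virtual bundle underlying $(\eta-1)^{2i}$. Over $\cp$ the Chern character of its complexification begins with $2\omega^{2i}$. By Newton's formula $p_j(\gamma_i)=0$ for $j<i$, and $p_i(\gamma_i)=\pm2(2i-1)!\,\omega^{2i}$. This class generates $H^{4i}(G)$ for $i\le k$. So we can prescribe $p_1,\dots,p_k$ in turn by adding multiples of $\gamma_1,\dots,\gamma_k$.
\end{proof}

\begin{lem}\label{lem:type}
Let $M$ be the quotient of an action on $W_g$, with $p_i(M)=p_i(\gamma)$ for $i\le k$. Then $\zeta=\nu M\oplus\kappa^*\gamma$ is stably trivial over the $n$-skeleton of $M$.
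\end{lem}

\begin{proof}
Suppose that $\zeta$ is trivialized over the $(j-1)$-skeleton, $j\le n$, and let $o\in H^j(M;\pi_jBSO)$ be the next obstruction. Its pull-back to the $(n-1)$-connected manifold $W_g$ is the primary obstruction of a trivial bundle, so it is zero. By the transfer, $mo=0$. If $4\nmid j$, then $2o=0$ by Bott periodicity. If $j=4i$, Kervaire's formula \cite{Kervaire} says that $p_i(\zeta)=\pm a_i(2i-1)!\,o$ with $a_i\in\{1,2\}$. Here $p_i(\zeta)=0$ by the Whitney formula, since $H^*(M)$ has no $2$-torsion in degrees at most $n$. In both cases $o$ is also killed by an integer prime to $m$, so $o=0$.
\end{proof}

Let $BO\langle n+1\rangle$ be the $n$-connected cover of $BO$, and let
$$B=BG\times BO\langle n+1\rangle\longrightarrow BSO$$
classify the sum of $-\gamma$ and the universal bundle. By Lemma \ref{lem:type}, $\zeta$ lifts to $BO\langle n+1\rangle$. Together with $\kappa$ this gives an $n$-connected lift $M\to B$ of the normal Gauss map, that is, a normal $(n-1)$-smoothing. We use Kreck's stable classification theorem in the following form.

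\begin{thm}[{\cite[Theorems C and 2]{Kreck}}]\label{thm:kreck}
Let $M$ and $M'$ be closed $2n$-manifolds of equal Euler characteristic, with normal $(n-1)$-smoothings in $B$ which agree in $\Omega_{2n}(B)$. Then $M\sharp W_j\cong M'\sharp W_j$ for some $j$.
\end{thm}

\subsection{The bordism class and the proof of Theorem \ref{thm:main}}\label{subsec:bordism}

For an odd prime $p$ and $0<q<4p-5$, the $p$-primary part of $\pi_q^S$ vanishes unless $q=2p-3$, and in that degree it lies in the image of $J$ (see \cite[Chapter 1]{Ravenel}). If $p$ divides $m$, then $n\le2p-3$ and $2n<4p-5$. In particular $\Theta_{2n}$, which is a subquotient of $\pi^S_{2n}$ \cite{KM}, has order prime to $m$.

Let $T=MO\langle n+1\rangle$. The fiber of $BO\langle n+1\rangle\to BSO$ has homotopy groups only in degrees $1,\dots,n-1$. So an oriented $(n-1)$-connected manifold has at most one $O\langle n+1\rangle$-structure. It follows that $W_g=\partial(\natural g(S^n\times D^{n+1}))$ and the spheres $S^q=\partial D^{q+1}$, $q\ge n$, represent zero in $\pi_*T$ with any such structure.

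The next lemma uses the cofiber of the unit map $\mathbb S\to T$, as in the work of Stolz \cite{Stolz}.

\begin{lem}\label{lem:T}
If $p$ divides $m$ and $0<q\le2n$, then $(\pi_qT)_{(p)}$ is torsion-free, and it vanishes for odd $q$.
\end{lem}

\begin{proof}
Localize at $p$. The map $\pi_q^S\to\pi_qT$ is zero, since a nonzero class has degree $2p-3\ge n$ and is represented by the standard sphere with some framing. So $\pi_qT$ injects into $\pi_q(T/\mathbb S)$. As $\pi_j^S=0$ for $0<j<n$, the Hurewicz map of an $n$-connected spectrum is an isomorphism in degrees at most $2n$. By Freudenthal's theorem the same holds for an $n$-connected space. The Thom isomorphism now gives
$$\pi_q(T/\mathbb S)\cong H_q(T/\mathbb S)\cong H_q(BO\langle n+1\rangle)\cong\pi_q(BO\langle n+1\rangle).$$
The last group is $0$ or $\z_{(p)}$, and it is $0$ unless $4$ divides $q$.
\end{proof}

\begin{prop}\label{prop:null}
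The quotient $M$ of an action on $W_g$, with any normal $(n-1)$-smoothing in $B$, represents zero in $\Omega_{2n}(B)$.
\end{prop}

\begin{proof}
Consider the Atiyah--Hirzebruch spectral sequence $H_i(G;\pi_jT)\Rightarrow\Omega_{i+j}(B)$. For $i>0$, the group $H_i(G;\pi_jT)$ is the cokernel ($i$ odd) or the kernel ($i$ even) of multiplication by $m$ on $\pi_jT$. By Lemma \ref{lem:T} and $\pi_0T=\z$, it vanishes when $i+j=2n$. So $[M]$ is the image of some $y\in\pi_{2n}T$. Passing to $G$-coverings gives $my=[W_g]=0$ in $\pi_{2n}T$. By Lemma \ref{lem:T} again, $y=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Two actions are conjugate exactly when their quotients are related by a diffeomorphism inducing the identity of $G$. So the classes $p_i(M)$ are conjugacy invariants. They are unchanged by connected sum of $M$ with a homotopy sphere.

Given an element of $(\z/m)^k$, choose $\gamma$ by Lemma \ref{lem:gamma} and form $N_r$, with $r$ as in the theorem. Then $N_r\sharp\frac1m\Sigma$ has the given Pontrjagin classes, and by Lemma \ref{lem:cover} its universal cover is $W_g\sharp\Sigma$. This proves surjectivity.

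Let $M$ be any quotient of $W_g\sharp\Sigma$ with these Pontrjagin classes. Then $M'=M\sharp(-\frac1m\Sigma)$ and $N_r$ are both quotients of $W_g$, so they have the same Euler characteristic. By Lemma \ref{lem:type} and Proposition \ref{prop:null} they have null-bordant normal $(n-1)$-smoothings in $B$. Theorem \ref{thm:kreck} gives $M'\sharp W_j\cong N_{r+j}$ for some $j$, and $j$ applications of Theorem \ref{thm:cancel} give $M'\cong N_r$. Hence $M\cong N_r\sharp\frac1m\Sigma$. This proves injectivity and the description of the quotients.
\end{proof}

\section{Appendix: the case $n=3$ with $m$ even}

Here $BO\langle4\rangle=B\mathrm{Spin}$. We take $\gamma=0$ or $\gamma=\eta$, and define $B$ as before.

\begin{prop}\label{prop:six}
For both choices of $\gamma$ we have $\Omega_6(B)=0$.
\end{prop}

\begin{proof}
For an oriented stable bundle $\theta$ over $\cp$, let $\Omega_j(\theta)$ be the $\theta$-twisted spin bordism group of $\cp$. It depends only on $w_2(\theta)$. It is $\Omega_j^{\mathrm{Spin}^c}$ if $w_2(\theta)\ne0$, and $\Omega_j^{\mathrm{Spin}}\oplus\Omega_{j-2}^{\mathrm{Spin}^c}$ otherwise. We have $\Omega_5^{\mathrm{Spin}}=\Omega_6^{\mathrm{Spin}}=0$, and $\Omega_j^{\mathrm{Spin}^c}=0,\z^2,0,\z^2$ for $j=3,4,5,6$ (see \cite{Stong}). So $\Omega_5(\theta)=0$ and $\Omega_6(\theta)=\z^2$ for all $\theta$.

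Since $BG$ is the circle bundle of $\eta^{\otimes m}$, there is a Gysin sequence
$$\Omega_5(\eta^{\otimes m}-\gamma)\to\Omega_6(B)\to\Omega_6(-\gamma).$$
Thus $\Omega_6(B)$ is torsion-free. But $\Omega_6(B)\otimes\q=\Omega_6^{\mathrm{Spin}}\otimes\q=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:six}]
As $L^3$ is parallelizable, the models $N_r$ for $\gamma=0$ and $\gamma=\eta$ are the two manifolds in the statement. By Lemma \ref{lem:cover} they are quotients of $W_g$. For any quotient $M$, the group $H^2(M;\z/2)=H^2(G;\z/2)=\z/2$ is generated by $w_2(\eta)$. So $w_2$ distinguishes the two models, and $\nu M\oplus\kappa^*\gamma$ is spin for exactly one choice of $\gamma$. For this choice $M$ and $N_r$ have normal $2$-smoothings in $B$. Proposition \ref{prop:six}, Theorem \ref{thm:kreck} and Theorem \ref{thm:cancel} give $M\cong N_r$.
\end{proof}

\end{document}
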